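\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ch}{ch}
\newcommand{\bAut}{\operatorname{\mathbf{Aut}}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\X}{\mathfrak X}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\Lie}{\mathscr L}
\newcommand{\bmu}{\boldsymbol\mu}
\newcommand{\Wlat}{W^{(\sigma)}_{\mathrm{lat}}}

\title[Cyclic gradings via the flag variety]{Cyclic gradings on classical simple Lie algebras via the flag variety}
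\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kochetov and Yadav that classifies the $\Z_m$-gradings on a classical simple Lie algebra $\g$ over an algebraically closed field of any characteristic. A Koszul complex shows that the image of $\bmu_m$ in a possibly disconnected reductive group fixes a point of the flag variety, and the conjugacy classes are then read off from the Bruhat decomposition. The group scheme $\bAut\g$ is determined by counting the degrees of derivations. This count covers characteristics $2$ and $3$ and requires no prior knowledge of the automorphism group.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{grading} of a Lie algebra $\g$ by $\Z_m=\Z/m\Z$ is a decomposition $\g=\bigoplus_{i\in\Z_m}\g_i$ with $[\g_i,\g_j]\subseteq\g_{i+j}$. Two gradings are \emph{isomorphic} if some automorphism of $\g$ takes one to the other, preserving degrees. We are concerned with classical simple Lie algebras over an algebraically closed field $K$ of characteristic $p\ge0$.

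Over $\CC$, such a grading amounts to an automorphism of order dividing $m$, and these were classified by Kac \cite{Kac}. When $p$ divides $m$, the automorphism has to be replaced by an action of the group scheme $\bmu_m$. Serre \cite{Serre} pointed out that Kac's coordinates survive this replacement for connected groups, and the outer case was asserted in \cite[\S1.3]{RLYG}. The complete result is due to Kochetov and Yadav \cite[Thm.~6.12]{KY}: in every characteristic, the gradings correspond to orbits of explicit finite groups defined by a root datum.

Their proof has two halves. The first classifies morphisms from $\bmu_m$ to a possibly disconnected reductive group \cite[Thms.~5.5, 5.6]{KY}. It treats semisimple elements by a density argument going back to Gantmakher, solves a second conjugacy problem for the infinitesimal part of $\bmu_m$ inside a centralizer, and uses the reductivity and the Weyl groups of fixed-point subgroups. The second half determines $\bAut\g$ \cite[Thms.~6.8, 6.11]{KY}. It rests on Steinberg's computation of $\Aut\g$ \cite{St61}, on a table of outer derivations for $p=2$, and on octonions for type $A_2$ with $p=3$.

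The purpose of this paper is to prove the same classification, in the same generality, without these ingredients. For the first half, we show directly that $\bmu_m$ normalizes a Borel subgroup. The point is to use a \emph{complex} primitive $m$-th root of unity, which exists whatever $p$ is. The one input that \cite{KY} does not use is the textbook vanishing $H^i(G/B,\cO)=0$ for $i>0$. For the second half, we note that an outer derivation of nonzero degree requires two roots that are congruent modulo $p$. Listing these pairs produces exactly the exceptional cases and bounds $\dim\Der\g$. Both the smoothness of $\bAut\g$ and Steinberg's description of $\Aut\g$ follow from this bound. From \cite{St61} we take only the construction of the simple algebra $\g$ and of a group acting on it.

Several steps have precedents. For $\bmu_m$, Lemma~\ref{lem:fixed} can be deduced from Thomason's localization theory \cite{Th}, in which Koszul complexes are a standard tool; see \cite{Hau} for related fixed point theorems. We give a direct proof. Proposition~\ref{prop:pair} is due to Steinberg \cite[Thm.~7.5]{St68} for a semisimple element. For $\bmu_m$ in a connected group, it is proved with centralizers in \cite[Appendix]{MT}. The use of the Bruhat decomposition for twisted conjugacy is classical \cite[\S6]{Bo}, and the reduction to a torus for cyclic groups of order prime to $p$ appears in \cite[\S5]{PR} and \cite{DH}. The statements in Section~\ref{sec:morphisms}, including the lattice model of the Weyl group, come from \cite{KY}. The first two cases in the proof of Proposition~\ref{prop:der} are standard; compare \cite[Thm.~3.2]{EK} and \cite[Thm.~6.5]{KY}. The derivations for $p=2$ were computed in \cite{Per}, and another short approach to the exceptional automorphism groups is given in \cite{FG}.

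Section~\ref{sec:prelim} fixes notation and states the facts that we quote. Section~\ref{sec:pairs} contains the fixed point and Bruhat arguments, and Section~\ref{sec:morphisms} derives the classification of morphisms. Section~\ref{sec:lie} determines $\bAut\g$ and ends with the classification of gradings (Theorem~\ref{thm:main}).

Algebraic groups are affine, smooth and identified with their $K$-points. Boldface letters denote group schemes, $\Lie$ the Lie algebra, and $\X$ the character group. If $p=0$, every positive integer counts as prime to $p$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Gradings as morphisms}\label{sec:gradings}
A representation of a diagonalizable group scheme $\mathbf D$ is the same as a vector space graded by $\X(\mathbf D)$. Accordingly, $\Z_m$-gradings on $\g$ correspond to morphisms of group schemes $\bmu_m\to\bAut\g$, and isomorphism of gradings corresponds to conjugacy under $\Aut\g$ \cite[\S1.4]{EK}.

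\subsection{The Lie algebras}\label{sec:algebras}
Let $\Psi$ be an irreducible reduced root system of rank $\ell$, with weight lattice $P$. If $p=2$, assume that $\Psi$ is simply laced and $\ell\ge2$. If $p=3$, assume that $\Psi\ne G_2$. The Chevalley algebra of $\Psi$ over $K$ is then simple modulo its center \cite[\S2.6]{St61}. The quotient
\[
\g=\h\oplus\bigoplus_{\alpha\in\Psi}Kx_\alpha
\]
is the \emph{classical simple Lie algebra} of type $\Psi$. It is graded by $\Z\Psi$, and $\g_0=\h$ is spanned by the elements $h_\alpha=[x_\alpha,x_{-\alpha}]$. The assumptions on $p$ have two consequences.
\begin{enumerate}
\item[(L1)] If $\alpha,\beta,\alpha+\beta\in\Psi$, then $[x_\alpha,x_\beta]\neq0$, since the Chevalley structure constants are prime to $p$. Hence the $x_{\pm\alpha}$, with $\alpha$ in any base of $\Psi$, generate $\g$.
\item[(L2)] If $\alpha\in\Psi$, there is $\beta\in\Psi$ such that $\langle\alpha,\beta^\vee\rangle$ and $\langle\beta,\alpha^\vee\rangle$ are nonzero in $K$: take $\beta=\alpha$ if $p\ne2$, and a root at angle $\pi/3$ to $\alpha$ if $p=2$. Hence $\alpha\notin pP$ and $h_\alpha\neq0$.
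\end{enumerate}

In the following \emph{exceptional cases}, $\Psi$ is the set of short roots of a larger root system $\Phi$. In all other cases we put $\Phi=\Psi$.
\begin{center}
\begin{tabular}{ccc}
\toprule
$p$ & $\Psi$ & $\Phi$\\
\midrule
$3$ & $A_2$ & $G_2$\\
$2$ & $D_4$ & $F_4$\\
$2$ & $D_\ell$, $\ell\ge3$, $\ell\ne4$ (with $D_3=A_3$) & $C_\ell$\\
\bottomrule
\end{tabular}
\end{center}

Let $G$ be the adjoint simple group of type $\Phi$, with maximal torus $T$ and group of diagram automorphisms $\Gamma$, so that $\Aut G=G\rtimes\Gamma$. This group acts on $\g$. If $\Phi=\Psi$, it acts on the simply connected cover of $G$, whose Lie algebra is the Chevalley algebra. In the exceptional cases $\Gamma=1$, and the short root spaces of $\Lie(G)$ generate a $G$-stable ideal isomorphic to $\g$ \cite[\S\S2,\,7]{St61}. In either case, the nonzero weights of $T$ on $\g$ are the elements of $\Psi$, and they generate $\X(T)=\Z\Phi$.

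\subsection{Reductive groups}\label{sec:reductive}
Now let $A$ be any algebraic group whose identity component $G$ is reductive, and put $\Gamma_0=A/G$. A \emph{Borel pair} $(B,T)$ consists of a Borel subgroup of $G$ and a maximal torus in it. Let $U$ be the unipotent radical of $B$, and let $W=N_G(T)/T$. Put $B_A=N_A(B)$ and $T_A=B_A\cap N_A(T)$. By the conjugacy of Borel pairs,
\[
A=G\,T_A,\qquad T_A\cap G=T,\qquad B_A=U\rtimes T_A.
\]
Thus $\Gamma_0=T_A/T$ acts on $T$ and permutes the simple roots. We use four standard facts.
\begin{enumerate}
\item[(R1)] $H^0(G/B,\cO)=K$ and $H^i(G/B,\cO)=0$ for $i>0$ \cite[II.4.5]{Jan}.
\item[(R2)] $H^1(\mathbf D,V)=0$ for every representation $V$ of a diagonalizable group scheme $\mathbf D$ \cite[I.4.3]{Jan}.
\item[(R3)] $G$ is the disjoint union of the locally closed cells $BnB=U\,nT\,U$, for $nT\in W$. The map $BnB\to nT$ given by $un'u'\mapsto n'$, for $u,u'\in U$ and $n'\in nT$, is a well-defined morphism \cite[\S8.3]{Spr}.
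\item[(R4)] A pinning of $G$ determines representatives $n_w\in N_G(T)$ of the elements $w\in W$ \cite[\S9.3]{Spr}. An automorphism $\sigma$ that preserves the pinning sends $n_w$ to $n_{\sigma w\sigma^{-1}}$.
\end{enumerate}

\subsection{Fixed points in a torus}\label{sec:torus}
Let $t\mapsto t^\sigma$ be an automorphism of a torus $T$ with $\sigma^q=1$, where $q$ is prime to $p$. It acts on $\Lambda=\X(T)$ by $(\sigma\lambda)(t)=\lambda(t^\sigma)$. Put
\[
S=(T^\sigma)^\circ,\qquad
\Lambda_0=\Lambda\cap(1-\sigma)(\Lambda\otimes\mathbb Q),\qquad
L_\sigma=\Lambda_0/(1-\sigma)\Lambda_0.
\]
The operator $1+\sigma+\dots+\sigma^{q-1}$ kills $\Lambda_0$ and acts on $L_\sigma$ as multiplication by $q$. Hence $qL_\sigma=0$.

The fixed-point scheme $\mathbf T^\sigma$ has character group $\Lambda/(1-\sigma)\Lambda$. The torsion subgroup $\Lambda_0/(1-\sigma)\Lambda$ is a quotient of $L_\sigma$, so its order is prime to $p$. Therefore $\mathbf T^\sigma$ is smooth, and
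\begin{equation}\label{eq:smooth}
(\mathbf T^\sigma)^\circ=\mathbf S,\qquad X:=\X(S)=\Lambda/\Lambda_0.
\end{equation}
Finally, the space of rational cocharacters is the sum of the kernel and the image of $1-\sigma$, which gives
\begin{equation}\label{eq:product}
T=S\cdot\{(t^\sigma)^{-1}t\mid t\in T\}.
\end{equation}

\section{Borel pairs attached to morphisms}\label{sec:pairs}

In this section, $\mathbf D$ is a diagonalizable algebraic group scheme whose character group admits an injective homomorphism $\xi\colon\X(\mathbf D)\to\CC^\times$. Equivalently, the torsion subgroup of $\X(\mathbf D)$ is cyclic. The main example is $\bmu_m$. Another is the closure of the group generated by a semisimple element $s$, since evaluation at $s$ embeds its character group in $K^\times$.

\subsection{A fixed point lemma}

\begin{lemma}\label{lem:fixed}
Let $V$ be a finite-dimensional representation of $\mathbf D$, and let $Y\subseteq\mathbb P(V)$ be a closed $\mathbf D$-stable subvariety. If $H^0(Y,\cO)=K$ and $H^i(Y,\cO)=0$ for $i>0$, then $\mathbf D$ fixes a point of $Y$.
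\end{lemma}

\begin{proof}
For a finite-dimensional representation $E=\bigoplus_aE_a$ of $\mathbf D$, put $\ch E=\sum_a\xi(a)\dim E_a\in\CC$. This is additive in exact sequences and multiplicative in tensor products. Define $e\colon\Z\to\CC$ by
\[
e(d)=\sum_i(-1)^i\ch H^i(Y,\cO(d)).
\]
By hypothesis, $e(0)=1$. Let $\CC[t]$ act on functions $\Z\to\CC$ through the shift $(te)(d)=e(d-1)$.

Choose a basis of $V^*$ consisting of weight vectors $y_j$, of weights $a_j$. For $a\in\X(\mathbf D)$, let $F_a$ be the span of the $y_j$ with $a_j\ne a$. A common zero of $F_a$ in $\mathbb P(V)$ is a line in a single weight space, so it is fixed by $\mathbf D$.

Suppose that $Y$ has no fixed point. Then $F_a\otimes\cO_Y(-1)\to\cO_Y$ is surjective for each $a$. Its Koszul complex, twisted by $d$, is therefore an exact sequence of equivariant sheaves $\bigwedge^kF_a\otimes\cO_Y(d-k)$. Taking Euler characteristics gives $\sum_k(-1)^k\ch(\bigwedge^kF_a)\,e(d-k)=0$ for all $d$. In other words, $e$ is annihilated by
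\[
Q_a(t)=\prod_{j:\,a_j\ne a}\bigl(1-\xi(a_j)t\bigr).
\]
These polynomials have no common root. Indeed, any root has the form $\xi(a_j)^{-1}$, and this is not a root of $Q_{a_j}$ because $\xi$ is injective. So the $Q_a$ generate the unit ideal, and $e=0$, a contradiction.
\end{proof}

\subsection{Reduction to the normalizer of a Borel pair}
We keep the notation of Section~\ref{sec:reductive}.

\begin{proposition}\label{prop:pair}
Every morphism $\eta\colon\mathbf D\to\mathbf A$ is $G$-conjugate to a morphism into $\mathbf T_A$.
\end{proposition}

\begin{proof}
By Chevalley's construction of quotients, the projective variety $A/B_A\cong G/B$ embeds equivariantly in $\mathbb P(V)$ for some representation $V$ of $A$. By (R1) and Lemma~\ref{lem:fixed}, $\mathbf D$ fixes a point of it. After conjugation by $G$, we may therefore assume that $\eta$ maps into $\mathbf B_A=\mathbf U\rtimes\mathbf T_A$.

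Let $U_i\subseteq U$ be generated by the root groups of height at least $i$. Then $U_i/U_{i+1}$ is a vector group on which $T_A$ acts linearly. Suppose that $\eta$ maps into $\mathbf U_i\rtimes\mathbf T_A$. Modulo $\mathbf U_{i+1}$, write $\eta(z)=c(z)\tau(z)$, where $\tau$ is the projection to $\mathbf T_A$. Then $c$ is a $1$-cocycle with values in $U_i/U_{i+1}$, so by (R2) we have $c(z)=v-\tau(z)\cdot v$ for some $v$. Conjugating by a lift of $-v$ to $U_i$ moves $\eta$ into $\mathbf U_{i+1}\rtimes\mathbf T_A$. As $U_i=1$ for large $i$, induction finishes the proof.
\end{proof}

\begin{proposition}\label{prop:bruhat}
If two morphisms $\eta,\eta'\colon\mathbf D\to\mathbf T_A$ are conjugate under $G$, then they are conjugate under $N_G(T)$.
\end{proposition}

\begin{proof}
Let $\eta'=\Int(g)\circ\eta$, and write $g=unu'$ with $u,u'\in U$ and $n\in N_G(T)$. Take a commutative $K$-algebra $R$ and $z\in\mathbf D(R)$. Put $n'=\eta'(z)\,n\,\eta(z)^{-1}$, which is an $R$-point of $N_A(T)$. Since $T_A$ normalizes $U$,
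\[
unu'=g=\eta'(z)\,g\,\eta(z)^{-1}\in\mathbf U(R)\,n'\,\mathbf U(R).
\]
Thus $n'$ is also an $R$-point of $BnB$. The only component of $N_A(T)$ that meets $BnB$ is $nT$, so $n'$ is an $R$-point of $nT$. Applying the morphism in (R3) to the displayed relation gives $n=n'$. Hence $\eta'=\Int(n)\circ\eta$.
\end{proof}

\section{Conjugacy classes of morphisms}\label{sec:morphisms}

\subsection{Arbitrary reductive groups}
Fix a generator $\zeta$ of $\bmu_m(K)$. Its order $m'$ is the largest divisor of $m$ that is prime to $p$, and $\bmu_m=\langle\zeta\rangle\times\bmu_m^\circ$. The \emph{type} of a morphism $\eta\colon\bmu_m\to\mathbf A$ is the image of $\eta(\zeta)$ in $\Gamma_0$. Let $\cH_\sigma$ be the set of morphisms of type $\sigma$. It is empty unless the order $q$ of $\sigma$ divides $m'$.

Let $s\in A$ be semisimple, with image $\sigma\in\Gamma_0$. Then $q$ is prime to $p$. Such an element $s$ exists whenever $\cH_\sigma\neq\varnothing$, since $\eta(\zeta)$ is semisimple. We write $G^s$ for its centralizer in $G$.

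\begin{lemma}\label{lem:S}
If $s$ normalizes a Borel pair $(B,T)$, then $S=(T^\sigma)^\circ$ satisfies $C_G(S)=T$ and is a maximal torus of $G^s$. Every maximal torus of $G^s$ arises in this way.
\end{lemma}

\begin{proof}
The sum of the positive coroots is fixed by $\sigma$, so it is a cocharacter of $S$. No root vanishes on it, whence $C_G(S)=T$. A torus of $G^s$ containing $S$ therefore lies in $T^\sigma$ and equals $S$. By Proposition~\ref{prop:pair}, applied to the closure of $\langle s\rangle$, some Borel pair is normalized by $s$. The last claim now follows from the conjugacy of maximal tori in $G^s$.
\end{proof}

Choose any maximal torus $S$ of $G^s$, and let $S^{(\sigma)}$ be the closed subgroup generated by $S$ and $s$. The group $W^{(\sigma)}=N_G(sS)/S$ acts by conjugation on
\[
\Hom(\bmu_m,\mathbf S^{(\sigma)})_\sigma=\{\eta\colon\bmu_m\to\mathbf S^{(\sigma)}\mid\eta(\zeta)\in sS\}\subseteq\cH_\sigma.
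\]

\begin{theorem}\label{thm:general}
This inclusion induces a bijection from the $W^{(\sigma)}$-orbits on $\Hom(\bmu_m,\mathbf S^{(\sigma)})_\sigma$ to the $G$-conjugacy classes in $\cH_\sigma$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:S}, choose $(B,T)$ with $s\in T_A$ and $S=(T^\sigma)^\circ$, where $t^\sigma=s^{-1}ts$.

Let $\eta\in\cH_\sigma$. By Proposition~\ref{prop:pair}, we may assume that $\eta$ maps into $\mathbf T_A$, so that $x=\eta(\zeta)$ lies in $sT$. For $t\in T$ we have $t^{-1}xt=x\,(t^\sigma)^{-1}t$, so by \eqref{eq:product} we may also assume that $x\in sS$. The image of $\bmu_m^\circ$ is connected and commutes with $x$. Hence it lies in $(\mathbf T^\sigma)^\circ$, which is $\mathbf S$ by \eqref{eq:smooth}. This proves surjectivity.

Now let $\eta,\eta'\in\Hom(\bmu_m,\mathbf S^{(\sigma)})_\sigma$ be $G$-conjugate. By Proposition~\ref{prop:bruhat}, some $n\in N_G(T)$ conjugates $\eta$ to $\eta'$, and hence $x=\eta(\zeta)$ to $x'=\eta'(\zeta)$. Since $C_T(x)^\circ=S=C_T(x')^\circ$, the element $n$ normalizes $S$. It therefore normalizes $xS=sS=x'S$. This proves injectivity.
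\end{proof}

\subsection{Pinned semidirect products}\label{sec:pinned}
Let $A=G\rtimes\Gamma_0$, where $G$ is semisimple and $\Gamma_0$ is a group of automorphisms of its based root datum, acting through a pinning with Borel pair $(B,T)$. Let $\sigma\in\Gamma_0$ have order $q$ prime to $p$, and let $W^\sigma$ be its centralizer in $W$. In the notation of Section~\ref{sec:torus}, the map $1-\sigma\colon\Lambda\to\Lambda_0$ induces a $W^\sigma$-equivariant homomorphism $\delta\colon X\to L_\sigma$. Following \cite[\S4.3]{KY}, we let
\[
\Wlat=\Hom(L_\sigma,\Z_q)\rtimes W^\sigma
\]
act on $X\oplus\Z_q$ by
\begin{equation}\label{eq:action}
(f,w)\cdot(\lambda,k)=\bigl(w\lambda,\;k+f(\delta(w\lambda))\bigr).
\end{equation}
This action fixes $(0,1)$, so it induces an action on the set
\[
\Hom(X\oplus\Z_q,\Z_m)_\sigma=\{\varrho\in\Hom(X\oplus\Z_q,\Z_m)\mid\varrho(0,1)=m/q\},
\]
which is understood to be empty if $q\nmid m$. None of these objects depends on $K$.

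\begin{theorem}\label{thm:lattice}
The $G$-conjugacy classes in $\cH_\sigma$ correspond bijectively to the $\Wlat$-orbits on $\Hom(X\oplus\Z_q,\Z_m)_\sigma$.
\end{theorem}

\begin{proof}
We may assume that $q\mid m$, so that $\zeta_q=\zeta^{m/q}$ has order $q$. Apply Theorem~\ref{thm:general} with $s=\sigma$ and $S=(T^\sigma)^\circ$. Identify the character group of $S^{(\sigma)}=S\times\langle\sigma\rangle$ with $X\oplus\Z_q$, where $(\lambda,k)$ restricts to $\lambda$ on $S$ and sends $\sigma$ to $\zeta_q^k$. By duality, morphisms $\eta\colon\bmu_m\to\mathbf S^{(\sigma)}$ correspond to homomorphisms $\varrho\colon X\oplus\Z_q\to\Z_m$. The condition $\eta(\zeta)\in\sigma S$ reads $\zeta^{\varrho(0,1)}=\zeta_q$. As $\varrho(0,1)$ is a multiple of $m/q$, it is equivalent to $\varrho(0,1)=m/q$.

It remains to check that $N_G(\sigma S)$, acting on characters by $(n\chi)(x)=\chi(n^{-1}xn)$, induces exactly the transformations \eqref{eq:action}. An element of $N_G(\sigma S)$ normalizes $S$, hence also $C_G(S)=T$, and it commutes with $\sigma$ modulo $T$. So it has the form $tn_w$ with $t\in T$ and $w\in W^\sigma$. For every $w\in W^\sigma$, the element $n_w$ commutes with $\sigma$ by (R4). Thus it normalizes $\sigma S$ and acts as $(0,w)$.

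An element $t\in T$ centralizes $S$, and $t^{-1}\sigma t=\sigma c$ with $c=(t^\sigma)^{-1}t$. For $\lambda\in\Lambda$ we have
\[
\lambda(c)=\bigl((1-\sigma)\lambda\bigr)(t).
\]
Now $t$ normalizes $\sigma S$ if and only if $c\in S$, that is, if and only if $(1-\sigma)\Lambda_0$ is trivial on $t$. In that case evaluation at $t$ is a homomorphism $L_\sigma\to K^\times$. Since $qL_\sigma=0$, it equals $\zeta_q^f$ for some $f\in\Hom(L_\sigma,\Z_q)$. Every $f$ occurs, because $K^\times$ is divisible and so homomorphisms $\Lambda_0\to K^\times$ extend to $\Lambda$. Finally, the displayed formula gives $\lambda(c)=\zeta_q^{f(\delta\lambda)}$ for $\lambda\in X$, so $t$ acts as $(f,1)$.
\end{proof}

\begin{corollary}\label{cor:A}
Conjugation by $\gamma\in\Gamma_0$ maps $\cH_\sigma$ onto $\cH_{\gamma\sigma\gamma^{-1}}$. The elements of $\cH_\sigma$ are classified up to $A$-conjugacy by the orbits on $\Hom(X\oplus\Z_q,\Z_m)_\sigma$ of $\Wlat$ together with $C_{\Gamma_0}(\sigma)/\langle\sigma\rangle$, the latter acting through $X$.
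\end{corollary}

\begin{proof}
The first claim is clear. It shows that two elements of $\cH_\sigma$ can be conjugate only under $G\rtimes C_{\Gamma_0}(\sigma)$. The group $C_{\Gamma_0}(\sigma)$ normalizes $S$ and fixes $\sigma$, while $\sigma$ centralizes $S^{(\sigma)}$. Now apply Theorem~\ref{thm:lattice}.
\end{proof}

\section{Applications to Lie algebras}\label{sec:lie}

From now on $\g$, $\Psi\subseteq\Phi$, $G$ and $\Gamma$ are as in Section~\ref{sec:algebras}, and $A=G\rtimes\Gamma$. When $\Psi$ is simply laced, its roots are normalized to have squared length $2$.

\subsection{Derivations}

\begin{lemma}\label{lem:roots}
Let $\alpha,\beta\in\Psi$ with $\beta\ne\pm\alpha$, and suppose that $\lambda=\beta-\alpha$ lies in $pP$. Then we are in an exceptional case, and $\lambda\in\Phi\setminus\Psi$.
\end{lemma}

\begin{proof}
The Cartan integers $\langle\alpha,\beta^\vee\rangle$ and $\langle\beta,\alpha^\vee\rangle$ are both congruent to $2$ modulo $p$, so neither equals $1$. If they vanish, then $p=2$. Otherwise one of them is $-1$, so $p=3$, and the other one, which lies in $\{-1,-2,-3\}$, is $-1$ as well.

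Let $p=3$. Then $\alpha$, $\beta$ and $-\alpha-\beta$ are roots of equal length. If $\ell>2$, then by irreducibility some root $\gamma$ is neither in their plane nor orthogonal to it. Their pairings with $\gamma^\vee$ lie in $\{0,\pm r\}$, where $r=\max(1,|\alpha|^2/|\gamma|^2)\in\{1,2\}$. These pairings have sum zero and are not all zero, so they are $r,0,-r$ in some order. They are thus distinct modulo $3$, contrary to $\lambda\in3P$. Hence $\ell=2$. As $G_2$ is excluded, $\Psi=A_2$, and $\lambda$ is a long root of $\Phi=G_2$.

Let $p=2$. Then $\Psi$ is simply laced, and $\omega=\lambda/2\in P$ has length $1$. Thus $|(\omega,\gamma)|\le\sqrt2$ for all $\gamma\in\Psi$, so $\omega$ is conjugate to a minuscule fundamental weight. The squared lengths of these weights are $k(\ell+1-k)/(\ell+1)$ for $A_\ell$, $1$ and $\ell/4$ for $D_\ell$, $4/3$ for $E_6$, and $3/2$ for $E_7$, while $E_8$ has none \cite[Planches]{Bou}. Hence $\Psi=D_\ell=\{\pm\varepsilon_i\pm\varepsilon_j\}$ with $\ell\ge3$. Moreover, either $\lambda=\pm2\varepsilon_i$, or $\ell=4$ and $\lambda=\pm\varepsilon_1\pm\varepsilon_2\pm\varepsilon_3\pm\varepsilon_4$. These are the long roots of $\Phi$.
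\end{proof}

\begin{proposition}\label{prop:der}
We have $\dim\Der\g\le\ell+|\Phi|=\dim G$.
\end{proposition}

\begin{proof}
The space $\Der\g$ is graded by $\Z\Psi$. Let $\partial\neq0$ be a derivation of degree $\lambda$. Applying $\partial$ to $[h,x]$, with $x$ homogeneous, gives
\begin{equation}\label{eq:inner}
\ad(\partial h)=-\lambda(h)\,\partial\qquad(h\in\h).
\end{equation}
If $\lambda\in pP$, the right-hand side vanishes, and so $\partial\h=0$.

\emph{Case 1: $\lambda\notin pP$.} Then $\lambda(h)\ne0$ for some $h$, so $\partial\in\ad\g_\lambda$ by \eqref{eq:inner}. These degrees contribute at most $|\Psi|$ to the dimension.

\emph{Case 2: $\lambda=0$.} Write $\partial x_\alpha=c_\alpha x_\alpha$. From $\partial h_\alpha=0$ and (L2) we get $c_{-\alpha}=-c_\alpha$. By (L1), $\partial$ is determined by the $c_\alpha$ with $\alpha$ simple. This degree contributes at most $\ell$.

\emph{Case 3: $0\ne\lambda\in pP$.} Since $\partial\h=0$, there is a root $\alpha$ with $\partial x_\alpha\ne0$. By (L2), $\beta=\alpha+\lambda$ is nonzero, so it is a root. We may assume that $\beta\ne-\alpha$. Indeed, if $\lambda=-2\alpha$, then $p=2$ by (L2), so $\alpha$ is a sum of two roots. By (L1), $\partial$ is nonzero on one of the two root vectors, and we replace $\alpha$ by that root. Lemma~\ref{lem:roots} now gives $\lambda\in\Phi\setminus\Psi$.

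It remains to show that each such $\lambda$ contributes at most $1$. Choose a base of $\Psi$ for which $\lambda$ is dominant. As $\lambda$ is long and the highest root $\theta$ of $\Psi$ is short in $\Phi$, we have $\langle\theta,\lambda^\vee\rangle\le1$. So exactly one simple root $\alpha_j$ is not orthogonal to $\lambda$. If $\gamma\in\Psi$ and $(\gamma,\lambda)\ge0$, then $|\gamma+\lambda|^2>2$, and hence $\partial x_\gamma=0$. Thus $\partial$ kills all the generators in (L1) except $x_{-\alpha_j}$, which it maps into the line $\g_{\lambda-\alpha_j}$.
\end{proof}

\subsection{The automorphism group scheme}

\begin{theorem}\label{thm:aut}
The action of $A=G\rtimes\Gamma$ on $\g$ gives an isomorphism $\mathbf A\to\bAut\g$. Hence $\bAut\g$ is smooth.
\end{theorem}

\begin{proof}
Let $\mathbf N$ be the kernel of $\mathbf G\to\bAut\g$. The weights of $\g$ generate $\X(T)$, so $\mathbf N\cap\mathbf T=1$. Since $G$ is simple as an abstract group, $\mathbf N(K)=1$. The ideal $\Lie(\mathbf N)$ is $T$-stable and meets $\Lie(T)$ trivially. If it were nonzero, it would contain the root space of some $\gamma\in\Phi$. Bracketing with the opposite root space, it would then contain $d\gamma^\vee(1)\in\Lie(T)$. But this element is nonzero, because $\langle\beta,\gamma^\vee\rangle\ne0$ in $K$ for some root $\beta$. For $\gamma\in\Psi$ this is (L2). For $\gamma\notin\Psi$, any $\beta\in\Psi$ not orthogonal to $\gamma$ gives $\pm1$. So $\Lie(\mathbf N)=0$ and $\mathbf N=1$.

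Thus $\mathbf G$ is a closed subgroup scheme of $\bAut\g$, and Proposition~\ref{prop:der} gives
\[
\dim G\le\dim\bAut\g\le\dim\Der\g\le\dim G.
\]
Therefore $\bAut\g$ is smooth with identity component $\mathbf G$, and $\Lie(G)=\Der\g$.

Conjugation now defines a homomorphism $\Aut\g\to\Aut G$. An element $\varphi$ of its kernel acts trivially on $\Lie(G)=\Der\g$. So $\ad\varphi(x)=\ad x$ for all $x\in\g$, and $\varphi=1$. Since the composite $A\to\Aut\g\to\Aut G$ is bijective, so is $A\to\Aut\g$. This map is also an isomorphism on identity components, hence an isomorphism.
\end{proof}

\subsection{Cyclic gradings}
By Theorem~\ref{thm:aut}, a $\Z_m$-grading on $\g$ is a morphism $\bmu_m\to\mathbf A$, and so it has a type $\sigma\in\Gamma$. It is called \emph{inner} if $\sigma=1$, and \emph{of outer type $\sigma$} otherwise. Since $\sigma$ permutes a basis of $\Lambda=\Z\Phi$, the group $\Lambda/(1-\sigma)\Lambda$ is free. Thus $T^\sigma$ is connected, and $X=\X(T^\sigma)=\Z\Phi_\sigma$, where $\Phi_\sigma$ is the folded root system formed by the restrictions of the roots to $T^\sigma$.

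\begin{theorem}[{Kochetov--Yadav \cite[Thm.~6.12]{KY}}]\label{thm:main}
For every classical simple Lie algebra $\g$ over an algebraically closed field of characteristic $p\ge0$, the $\Z_m$-gradings on $\g$ are classified up to isomorphism as follows.
\begin{enumerate}
\item The inner gradings correspond to the $(W\rtimes\Gamma)$-orbits on $\Hom(\Z\Phi,\Z_m)$.
\item Let $\sigma\in\Gamma$ have order $q>1$. If $p\mid q$, no grading has outer type $\sigma$. Otherwise, the gradings of outer type $\sigma$ correspond to the $\Wlat$-orbits on $\Hom(\Z\Phi_\sigma\oplus\Z_q,\Z_m)_\sigma$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Section~\ref{sec:gradings} and Theorem~\ref{thm:aut}, we must classify the elements of $\cH_\sigma$ up to $A$-conjugacy. If $p\mid q$, then $\cH_\sigma$ is empty. Otherwise Corollary~\ref{cor:A} applies. For $\sigma=1$, we have $\Wlat=W$ and $C_\Gamma(\sigma)=\Gamma$, which gives (1). For $\sigma\ne1$, the group $\Gamma$ is $\Z_2$ or $S_3$, so $C_\Gamma(\sigma)=\langle\sigma\rangle$, which gives (2).
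\end{proof}

In the grading attached to $\varrho$, the component of degree $j$ is the sum of the $S^{(\sigma)}$-weight spaces $\g_\chi$ with $\varrho(\chi)=j$. The orbit sets in Theorem~\ref{thm:main} depend only on $\Phi$, $\sigma$ and $m$. For $\sigma$ of order prime to $p$, they are therefore the same as for the complex simple Lie algebra of type $\Phi$, and so they are parametrized by Kac coordinates \cite{Kac}.

\end{document}
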